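\documentclass{amsart}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Newton polygons and the Poincar\'e problem]
{Newton polygons and the Poincar\'e problem for reducible curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65; Secondary 32S05, 14H20}

\begin{abstract}
We give a short proof of the theorem of Fortuny Ayuso and Rib\'on that an
invariant curve with weakly isolated singularities of a foliation of degree
$d$ of the complex projective plane has degree at most $2d+2$, and at most
$2d+1$ if it is irreducible. The local estimates come from one induction on the
Puiseux roots of the curve, with no index formula along an exceptional divisor.
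We also show that the value $2d+2$ occurs only for $d=0$.
\end{abstract}

\maketitle
{\it Keywords}: Poincar\'e Problem, Holomorphic Foliation, Weakly Isolated
Invariant Curve, Newton Polygon.

\section{Introduction}
The Poincar\'e problem asks for a bound on the degree of an algebraic curve
$\Gamma$ in terms of the degree of a foliation $\mathcal F$ of
${\bf C}{\bf P}(2)$ leaving it invariant. Some hypothesis is necessary, as the
foliations $p\,x\,dy-q\,y\,dx=0$ show. One has
$\deg(\Gamma)\le\deg(\mathcal F)+2$ if $\Gamma$ is nodal \cite{CL} or contains no
dicritical singularity of $\mathcal F$ \cite{Car}; see \cite{CF,GM} for results
allowing dicritical singularities.

In \cite{FR}, Fortuny Ayuso and Rib\'on obtained a linear bound for curves with
\emph{weakly isolated} singularities (Definition \ref{def:weak}), a class
containing both of the above cases. Our purpose is to give an elementary proof
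of that bound and of their local theorems.

The first local result concerns the virtual multiplicities $\mu_T(\Gamma)$ and
$\mu_D(\Gamma)$, recalled in Subsection \ref{sec:virtual}. It is not needed for
the degree bound, and we include it because the same method proves it. We write
$\nu_0$ for the multiplicity at the origin.

\begin{teo}[\cite{FR}]\label{teo:virtual}
If a singular germ of curve $\Gamma$ is invariant by a germ of holomorphic
foliation $\mathcal F$ of $(\mathbb C^2,0)$, then
$\nu_0(\mathcal F)\ge\max(\mu_T(\Gamma),\mu_D(\Gamma)/2)$.
\end{teo}

Under weak isolation, the whole multiplicity of the curve is controlled.

\begin{teo}[\cite{FR}]\label{teo:mult}
If moreover $\Gamma$ is weakly isolated, then
$2\nu_0(\mathcal F)\ge\nu_0(\Gamma)$.
\end{teo}

The global problem requires a similar estimate for the vanishing order
$Z_0(\mathcal F,\gamma)$ of the foliation along a branch. The following one is
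proved in \cite{FR} without the term $+1$.

\begin{teo}\label{teo:half}
Let $\Gamma$ be a weakly isolated singular invariant curve of a germ of
holomorphic foliation $\mathcal F$ of $(\mathbb C^2,0)$. Let $f=0$ be a reduced
equation of $\Gamma$ and $\mathcal H$ the foliation $df=0$. Then every branch
$\gamma$ of $\Gamma$ satisfies
\[ 2Z_0(\mathcal F,\gamma)\ge Z_0(\mathcal H,\gamma)+1 . \]
\end{teo}

From it we deduce the main theorem of \cite{FR}. The last assertion is an
addition, which lowers the intercept of the bound in every positive degree, a
possibility raised in that paper.

\begin{teo}\label{teo:main}
Let $\mathcal F$ be a foliation of ${\bf C}{\bf P}(2)$ and $\Gamma$ a reduced
invariant algebraic curve that is weakly isolated at each of its singular
points. Then $\deg(\Gamma)\le2\deg(\mathcal F)+2$, and
$\deg(\Gamma)\le2\deg(\mathcal F)+1$ if $\Gamma$ is irreducible. In fact,
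$\deg(\Gamma)=2\deg(\mathcal F)+2$ only if $\deg(\mathcal F)=0$ and $\Gamma$ is
a pair of lines.
\end{teo}

The proof in \cite{FR} starts from Hertling's formula \cite{Her} and from an
estimate of \cite{CFR1} that rests on the Camacho--Sad index theorem \cite{CS}.
Theorem \ref{teo:mult} is obtained by cutting the exceptional divisor into
suitable pieces. It is then applied at the infinitely near points of $\gamma$,
which requires weak isolation to be stable under blow-up, and the resulting
errors are compensated by means of two nested partitions of those points.

We need none of these steps. Given a Puiseux root $s$ of $\Gamma$, let $k(\rho)$
be the number of roots having contact greater than $\rho$ with $s$, and let
$h(\rho)$ be the height, at co-slope $\rho$, of the Newton polygon of
$\mathcal F$ centered at $s$. By counting zeros of polynomials in one variable
we prove
\[ k(\rho)-1\le 2\,(h(\rho)-1). \]
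The same count gives Theorem \ref{teo:mult}, and integrating the inequality in
$\rho$ gives Theorem \ref{teo:half}. Blow-ups serve only to translate the
hypothesis. We take for granted the Newton--Puiseux theorem, the
desingularization of plane curves and the Poincar\'e--Hopf theorem on a compact
Riemann surface.

The tools are classical: see \cite{Cano} for the Newton polygon of a $1$-form,
and \cite{KL} for the tree of contacts between roots. The closest works in
method are \cite{For} and \cite{CFR2}, which follow the heights of the polygon
along a single branch. The latter recovers in this way the multiplicity bound
of \cite{CFR1}, and also profits from consecutive dicritical exponents. The
passage from local to global follows \cite{CL,Car,FR}. Our contribution is the
count of all the roots at once (Proposition \ref{pro:count}), its link with weak
isolation (Proposition \ref{pro:adm}) and its integration.

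\section{Setting}\label{sec:setting}
In this section we fix the definitions and collect the elementary properties of
the Newton polygon. Let $\mathcal F$ be given by $\omega=A\,dx+B\,dy$, with
$A,B\in\mathbb C\{x,y\}$ coprime, or by the vector field
$X=B\,\partial_x-A\,\partial_y$. We set
$\nu=\nu_0(\mathcal F)=\min(\nu_0(A),\nu_0(B))$. A \emph{solution} is a Puiseux
series $s(x)$ with $\ord s\ge1$ and $A(x,s)+B(x,s)s'=0$. Since $A$ and $B$ are
coprime, a solution satisfies $B(x,s)\ne0$.

Let $\Gamma$ be a singular invariant curve with reduced equation $f=0$. We choose
coordinates in which $x=0$ is not tangent to $\Gamma$. Then $f$ is a unit times
$\prod_{s\in S}(y-s(x))$, where the set $S$ of \emph{roots} of $\Gamma$ consists
of $\nu_0(\Gamma)$ solutions. A branch $\gamma$ of multiplicity $n$ has an
injective parametrization $(t^n,\sigma(t))$, and its roots are the $n$ distinct
series $\sigma(\zeta x^{1/n})$ with $\zeta^n=1$.

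\begin{defi}
The \emph{vanishing order} $Z_0(\mathcal F,\gamma)$ is the order at $t=0$ of the
pull-back of $X$ by the parametrization of $\gamma$.
\end{defi}

This number does not depend on the coordinates. The pull-back is
$B(t^n,\sigma(t))\,\partial_t/(nt^{n-1})$, so for a root $s$ of $\gamma$ we have
\begin{equation}\label{equ:Z}
\begin{split}
Z_0(\mathcal F,\gamma)&=n\ord B(x,s)-(n-1),\\
Z_0(\mathcal H,\gamma)&=n\ord f_y(x,s)-(n-1).
\end{split}
\end{equation}

Let $\pi$ be the minimal desingularization of $\Gamma$: we blow up the origin and
then, successively, the points where the total transform does not have normal
crossings. The strict transform of $\gamma$ meets the exceptional divisor
transversally at a point $P_\gamma$, which lies on a single component
$D_\gamma$.

\begin{defi}[\cite{FR}]\label{def:weak}
A branch $\gamma$ is \emph{null} if $P_\gamma$ is a regular point of
$\pi^*\mathcal F$. The curve $\Gamma$ is \emph{weakly isolated} if its null
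branches are smooth, pairwise transverse and at most two in number.
\end{defi}

\begin{rem}
In \cite{FR}, null branches are defined by the vanishing of an index
$\kappa_{P_\gamma}(\pi^*\mathcal F,D_\gamma)$, namely the vanishing order along
$D_\gamma$ if $D_\gamma$ is invariant and the tangency order otherwise. This
index is positive at a singular point. If $P_\gamma$ is regular, its leaf is the
strict transform of $\gamma$, which is transverse to $D_\gamma$, and the index is
zero. Thus the definitions agree.
\end{rem}

Let $s$ be any Puiseux series with $\ord s\ge1$. Substituting $y=s(x)+w$, we get
\[ \omega=\sum_{i,j}x^iw^j\Big(\alpha_{ij}\frac{dx}{x}+\beta_{ij}\frac{dw}{w}\Big), \]
where
\begin{equation}\label{equ:coef}
\sum\alpha_{ij}x^iw^j=x\,(A+s'B)(x,s+w),\qquad
\sum\beta_{ij}x^iw^j=w\,B(x,s+w).
\end{equation}

\begin{defi}
The \emph{cloud} of $s$ is the set of points $(i,j)$ with
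$(\alpha_{ij},\beta_{ij})\ne(0,0)$. For real $\rho\ge1$, let $\lambda_s(\rho)$ be
the minimum of $i+\rho j$ on the cloud. The finitely many points attaining it
form the \emph{side} of $(s,\rho)$. We denote by $h_s(\rho)$ and $H_s(\rho)$ the
ordinates of the bottom and top points of the side.
\end{defi}

The function $\lambda_s$ is continuous and piecewise linear, with right
derivative $h_s$. The substitution $w=x^\rho z$ gives
\begin{equation}\label{equ:initial}
\omega=x^{\lambda_s(\rho)}\Big(\big(\Phi_{s,\rho}(z)+\cdots\big)\frac{dx}{x}
+\big(\Psi_{s,\rho}(z)+\cdots\big)\,dz\Big),
\end{equation}
where the dots stand for positive powers of $x$ with polynomial coefficients in
$z$ and, summing over the side,
\[ \Phi_{s,\rho}(z)=\sum(\alpha_{ij}+\rho\beta_{ij})z^j,\qquad
   \Psi_{s,\rho}(z)=\sum\beta_{ij}z^{j-1}. \]
These polynomials are not both zero. We say that $\rho$ is \emph{dicritical} for
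$s$ if $\Phi_{s,\rho}\equiv0$.

\begin{lem}\label{lem:polygon}
The following properties hold for $\rho\ge1$.
\begin{enumerate}
\item[(a)] If $r=s+cx^\rho+(\text{higher order terms})$, then
$\lambda_r(\rho)=\lambda_s(\rho)$, $\Phi_{r,\rho}(z)=\Phi_{s,\rho}(z+c)$ and
$\Psi_{r,\rho}(z)=\Psi_{s,\rho}(z+c)$. Moreover, $\lambda_s(1)=\nu+1$.
\item[(b)] If $\rho<\rho'$, then $H_s(\rho')\le h_s(\rho)$. In case of equality,
the top point for $\rho'$ is the bottom point for $\rho$, and the two exponents
are not both dicritical.
\item[(c)] $H_s(\rho)\le\nu+1$. In case of equality, $\alpha_{ij}=0$ at the top
point and $\rho$ is not dicritical.
\item[(d)] If $s$ is a solution, then $h_s(\rho)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) To pass from $s$ to $r$ in \eqref{equ:initial}, we replace $z$ by
$z+c+\varepsilon(x)$, with $\ord\varepsilon>0$, and $dz$ by
$dz+x\varepsilon'\,dx/x$. The terms involving $\varepsilon$ only affect the dots.
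In particular $\lambda_s(1)=\lambda_0(1)$, which is $\nu+1$ by \eqref{equ:coef}.

(b) Let $(i,j)$ be the bottom point for $\rho$ and $(i',j')$ the top point for
$\rho'$. Adding $i+\rho j\le i'+\rho j'$ and $i'+\rho'j'\le i+\rho'j$ gives
$j'\le j$. If $j'=j$, then $i'=i$, and $\alpha_{ij}+\rho\beta_{ij}$ and
$\alpha_{ij}+\rho'\beta_{ij}$ cannot both vanish.

(c) The top point satisfies
$i+\rho j=\lambda_s(\rho)\le\rho\lambda_s(1)=\rho(\nu+1)$. Hence $j\le\nu+1$.
Equality forces $i=0$, so $\alpha_{ij}=0$ by \eqref{equ:coef} and
$\alpha_{ij}+\rho\beta_{ij}\neq0$.

(d) Both series in \eqref{equ:coef} vanish for $w=0$.
\end{proof}

\section{Bounds for the number of solutions}\label{sec:count}
In this section $S$ is any finite set of at least two solutions.

\begin{defi}
A \emph{cluster} is a set $K=\{r\in S:\ord(r-s)\ge\rho\}$, with $s\in S$, having
at least two elements. Its \emph{exponent} $\rho_K\ge1$ is the least order of a
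difference of two of its elements. The equivalence relation
$\ord(r_1-r_2)>\rho_K$ splits $K$ into $q\ge2$ \emph{classes} $K_1,\dots,K_q$.
\end{defi}

The set $S$ is a cluster, and each class is either a singleton or a cluster of
larger exponent. Given $K$, fix $s\in K$ and $s_l\in K_l$. The coefficients $c_l$
of $x^{\rho_K}$ in $s_l-s$ are pairwise distinct. Write $\Phi=\Phi_{s,\rho_K}$,
$\Psi=\Psi_{s,\rho_K}$, $H_K=H_s(\rho_K)$ and $h_l=h_{s_l}(\rho_K)$, and call $K$
\emph{dicritical} if $\Phi\equiv0$. By Lemma \ref{lem:polygon}(a) and (d),
neither $H_K$ nor this property depends on $s$, and
\begin{equation}\label{equ:heights}
H_K=\max(\deg\Phi,\,1+\deg\Psi),\qquad
h_l=\min(\ord_{c_l}\Phi,\,1+\ord_{c_l}\Psi)\ge1 .
\end{equation}
If $K_l$ is a cluster, Lemma \ref{lem:polygon}(b) gives
\begin{equation}\label{equ:drop}
H_{K_l}\le h_l,\quad\text{with strict inequality if $K$ and $K_l$ are both
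dicritical.}
\end{equation}

\begin{defi}
A class $K_l$ is \emph{free} if $K$ is dicritical, $K_l$ is a singleton and
$h_l=1$, that is, $\Psi(c_l)\ne0$. Let $b_K$ be the number of free classes of
$K$. We say that $S$ is \emph{admissible} if $b_K\le1$ whenever $\rho_K>1$, and
$b_K\le2$ whenever $\rho_K=1$.
\end{defi}

\begin{example}
Let $S=\{\pm x^{3/2}\}$ and $s=x^{3/2}$. For $\omega=d(y^2-x^3)$ we get
$\Phi=3z(z+2)$, so $b_S=0$ and $S$ is admissible. For $\omega=2x\,dy-3y\,dx$ we
get $\Phi\equiv0$ and $\Psi=2$, so $b_S=2$ and $S$ is not admissible.
\end{example}

All the inequalities leading to Theorem \ref{teo:main} come from the next
result.

\begin{pro}\label{pro:count}
If $S$ is admissible, every cluster satisfies
\begin{equation}\label{equ:count}
\sharp K\le2H_K-2+b_K .
\end{equation}
As a consequence $\sharp S\le2\nu$ and, for all $s\in S$ and $\rho\ge1$,
\begin{equation}\label{equ:key}
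k_s(\rho):=\sharp\{r\in S:\ord(r-s)>\rho\}\le2h_s(\rho)-1 .
\end{equation}
\end{pro}

\begin{proof}
We prove \eqref{equ:count} by induction on $\sharp K$. If a class $K_l$ is a
cluster, its exponent is greater than $1$. Hence $\sharp K_l\le2H_{K_l}-1$, and
$\sharp K_l\le2H_{K_l}-2$ if $K_l$ is not dicritical.

\emph{Case $K$ non-dicritical.} Every class satisfies $\sharp K_l\le2h_l-1$, by
\eqref{equ:drop} for a cluster and by $h_l\ge1$ for a singleton. Since $q\ge2$,
Equation \eqref{equ:heights} gives
\[ \sharp K\le2\sum_l h_l-q\le2\deg\Phi-2\le2H_K-2 . \]

\emph{Case $K$ dicritical.} Every non-free class satisfies
$\sharp K_l\le2h_l-2$. This follows from $h_l\ge2$ for a singleton, from
$H_{K_l}\le h_l$ for a non-dicritical cluster, and from $H_{K_l}<h_l$ for a
dicritical one. A free class exceeds this bound by one. Since
$h_l-1=\ord_{c_l}\Psi$, we get
\[ \sharp K\le2\deg\Psi+b_K=2H_K-2+b_K . \]

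This proves \eqref{equ:count}. By Lemma \ref{lem:polygon}(c), either $S$ is
non-dicritical, with $H_S\le\nu+1$ and $b_S=0$, or it is dicritical, with
$H_S\le\nu$ and $b_S\le2$. In both cases $\sharp S\le2\nu$.

Finally, if the set in \eqref{equ:key} is $\{s\}$, the inequality is Lemma
\ref{lem:polygon}(d). Otherwise it is a cluster $K$ with $\rho_K>\rho\ge1$, so
$b_K\le1$ and $H_K\le h_s(\rho)$, and we apply \eqref{equ:count}.
\end{proof}

\subsection{Virtual multiplicities}\label{sec:virtual}
This subsection is not used in the rest of the paper. Let $S$ be the set of roots
of $\Gamma$. A cluster is \emph{divisorial} if one of its classes is a singleton,
and \emph{terminal} if all of them are. The virtual multiplicities
$\mu_D(\Gamma)$ and $\mu_T(\Gamma)$ are the numbers of divisorial and of terminal
clusters; this is their description by jets in \cite[Section 3]{FR}.

\begin{proof}[Proof of Theorem \ref{teo:virtual}]
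Attach to each point of a cloud the value
$\chi=-\alpha_{ij}/\beta_{ij}\in\mathbb C\cup\{\infty\}$. Let $t_K$ be the number
of terminal clusters contained in $K$, which is zero for a singleton. We claim
that $t_K\le H_K$ for every cluster, with equality only if
$\chi\in[\rho_K,\infty)$ at the top of the side of $(s,\rho_K)$, for any
$s\in K$. By induction and Lemma \ref{lem:polygon}(b) we have $t_{K_l}\le h_l$,
with equality only if the value $\chi_l$ at the bottom of the side of
$(s_l,\rho_K)$ lies in $(\rho_K,\infty)$.

If $K$ is dicritical, then $\chi=\rho_K$ on all these sides and
$t_K\le1+\sum(h_l-1)\le H_K$. If $K$ is non-dicritical and terminal, then
$t_K=1<q\le H_K$. In the remaining case $t_K\le\sum h_l\le\deg\Phi\le H_K$. If
these are equalities, the poles of $\Psi/\Phi$ are the $c_l$; they are simple,
with residues $1/(\rho_K-\chi_l)<0$. Comparing leading coefficients, the sum of
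the residues is $1/(\rho_K-\chi)$, with $\chi$ taken at the top point. Hence
$\chi\in(\rho_K,\infty)$ and the claim holds. With Lemma \ref{lem:polygon}(c) it
gives $\mu_T(\Gamma)=t_S\le\nu$.

Each root is a singleton class of exactly one cluster. Choosing a singleton class
in each divisorial cluster, we get a set $S'$ of $\mu_D(\Gamma)$ roots. As
$\nu\ge t_S\ge1$, we may assume $\sharp S'\ge2$. Let $\{s\}$ be a free class of a
cluster of $S'$ of exponent $\rho$. If $K=\{r\in S:\ord(r-s)>\rho\}$ were a
cluster, then $h_s(\rho)=1$ and Lemma \ref{lem:polygon}(b) would make it
non-dicritical with $H_K=1$, contradicting $H_K\ge q\ge2$. So $K=\{s\}$, and $s$
is the root chosen in the cluster $\{r\in S:\ord(r-s)\ge\rho\}$. Thus each
cluster of $S'$ has at most one free class, and Proposition \ref{pro:count}
gives $\mu_D(\Gamma)\le2\nu$.
\end{proof}

\section{Weakly isolated invariant curves}\label{sec:isolated}
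From now on $S$ is the set of roots of $\Gamma$. We want to show that weak
isolation makes $S$ admissible. For this we need the expression of $\pi$ at
$P_\gamma$. It is a classical fact about curves, in which the foliation plays no
role, and we prove it for completeness.

\begin{lem}\label{lem:chart}
Let $s=\sigma(x^{1/n})$ be a root of a branch $\gamma$ of multiplicity $n$, and
let $\rho=\max_{r\in S\setminus\{s\}}\ord(r-s)$. There are coordinates $(t,z)$
centered at $P_\gamma$ in which $\pi$ is given by
\begin{equation}\label{equ:chart}
x=t^n,\qquad y=\sigma(t)+t^pz,
\end{equation}
with $p=\lceil n\rho\rceil$.
\end{lem}

\begin{proof}
We identify branches with their strict transforms. Consider, at any stage of
$\pi$, a point $Q$ lying on a single exceptional component, at which $\gamma$ is
smooth and transverse to that component. Since $x=0$ is not tangent to $\Gamma$,
the function $x$ vanishes near $Q$ only on the divisor, and it has order $n$ on
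$\gamma$. So there are coordinates $(t,v)$ with $x=t^n$ and $\gamma=\{v=0\}$.
After multiplying $t$ by a root of unity, $y(t,0)=\sigma(t)$. The Jacobian
$nt^{n-1}\partial y/\partial v$ vanishes only on $t=0$, so
$\partial y/\partial v$ is a unit times some power $t^p$. Integrating in $v$, we
obtain coordinates at $Q$ of the form \eqref{equ:chart}.

The other branches of $\Gamma$ through $Q$ are given by non-zero Puiseux series
$z(t)$ of positive order, that is, by roots $r\ne s$ with $\ord(r-s)>p/n$. Hence
\begin{equation}\label{equ:alone}
\text{$\gamma$ is the only branch of $\Gamma$ through $Q$}\iff n\rho\le p .
\end{equation}

Let now $p$ be the exponent obtained at $P_\gamma$. Then $n\rho\le p$, and it
remains to see that $n\rho>p-1$. Let $Q$ be the center whose blow-up creates
$D_\gamma$. As $\gamma$ is transverse to $D_\gamma$ at a non-corner point, it is
smooth at $Q$ and transverse to each exceptional component through $Q$. The form
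$dx\wedge dy$ has order $n+p-1$ along $D_\gamma$, so it has multiplicity $n+p-2$
at $Q$. If $Q$ is the origin, this gives $p=1$ and we are done.

\emph{Case $Q$ on a single component.} The first paragraph applies at $Q$, with
exponent $p-1$ in view of the multiplicity of $dx\wedge dy$. By minimality of
$\pi$, another branch passes through $Q$, so $n\rho>p-1$ by \eqref{equ:alone}.

\emph{Case $Q$ a corner.} In suitable coordinates $x=u^av^b$ with $a,b\ge1$.
Both $u$ and $v$ have order one on $\gamma$, so $a+b=n$. Writing
$y=\sum y_{ij}u^iv^j$, we have
\[ dx\wedge dy=u^{a-1}v^{b-1}\sum(aj-bi)\,y_{ij}u^iv^j\,du\wedge dv . \]
Therefore the monomials of $y$ of degree less than $p$ satisfy $aj=bi$. They are
powers of $u^{a/e}v^{b/e}$, where $e=\gcd(a,b)<n$, and on $\gamma$ this $e$-th
root of $x$ is a constant times $t^{n/e}$. So
$\sigma(\zeta t)\equiv\sigma(t)\pmod{t^p}$ for
$\zeta=\exp(2\pi\sqrt{-1}\,e/n)\ne1$. The root $\sigma(\zeta x^{1/n})\neq s$
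shows that $n\rho\ge p$.
\end{proof}

\begin{pro}\label{pro:adm}
If $\Gamma$ is weakly isolated, then $S$ is admissible.
\end{pro}

\begin{proof}
Let $\{s\}$ be a free class of a cluster $K$, and let $\gamma$ be the branch of
$s$, of multiplicity $n$. We claim that \emph{$\gamma$ is null if $n\rho_K$ is an
integer}. Indeed, since $\{s\}$ is a class, Lemma \ref{lem:chart} applies with
$\rho=\rho_K$ and $p=n\rho_K$. Thus $\pi^*\omega$ is obtained by setting $x=t^n$
in \eqref{equ:initial}, and the dots become multiples of $t$. As
$\Phi_{s,\rho}\equiv0$, the form $t^{-n\lambda_s(\rho)}\pi^*\omega$ is
holomorphic. Its coefficient of $dz$ at $P_\gamma$ is $\Psi_{s,\rho}(0)\ne0$,
which proves the claim.

Suppose that $b_K\ge2$. The roots in two free classes have different coefficients
of $x^{\rho_K}$, so one of these coefficients is non-zero. For that root
$n\rho_K$ is an integer. Its branch is null, hence smooth, and so $\rho_K$ is an
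integer. The claim now applies to every free class of $K$. The corresponding
branches are null, hence smooth, and they are distinct because a smooth branch
has only one root. By weak isolation there are two of them and they are
transverse, that is, $b_K=2$ and $\rho_K=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:mult}]
Propositions \ref{pro:adm} and \ref{pro:count} give
$\nu_0(\Gamma)=\sharp S\le2\nu$.
\end{proof}

\section{Global Poincar\'e problem}
We first deduce the degree bound from Theorem \ref{teo:half}, working on one
irreducible component at a time.

\begin{proof}[Proof of Theorem \ref{teo:main} assuming Theorem \ref{teo:half}]
Let $m=\deg(\Gamma)$ and $d=\deg(\mathcal F)$. Choose affine coordinates whose
line at infinity $L$ is transverse to $\Gamma$ and avoids the singular points of
$\mathcal F$, and such that $\Gamma$ does not contain the point at infinity of
$x=0$. Let $f$ be a reduced polynomial equation of $\Gamma$. The foliation
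$\mathcal H$ is defined by $Y=f_y\,\partial_x-f_x\,\partial_y$. The foliation
$\mathcal F$ is defined by a section of
$T{\bf C}{\bf P}(2)\otimes\mathcal O(d-1)$ with isolated zeros, that is, by a
polynomial vector field $X$ of order $1-d$ along $L$.

Let $C$ be an irreducible component of $\Gamma$, of degree $c$ and geometric
genus $g$. Both fields lift to non-zero meromorphic vector fields on the
normalization of $C$. At each of the $c$ points of $C\cap L$, the lift of $X$ has
order $1-d$. There $u=1/x$ is a local parameter and $f_y$ has a pole of order
$m-1$, so the lift $-u^2f_y\,\partial_u$ of $Y$ has order $3-m$. Summing over the
branches $\gamma$ of $C$ at all its affine points $P$, the Poincar\'e--Hopf
theorem gives
\begin{equation}\label{equ:PH}
\begin{split}
\sum Z_P(\mathcal F,\gamma)&=2-2g+c(d-1),\\
\sum Z_P(\mathcal H,\gamma)&=2-2g+c(m-3).
\end{split}
\end{equation}
The number $2Z_P(\mathcal F,\gamma)-Z_P(\mathcal H,\gamma)$ is non-negative at a
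regular point of $\Gamma$, where $Y$ does not vanish. It is at least $1$ at a
singular point, by Theorem \ref{teo:half}. If $N$ is the number of branches of
$C$ at singular points of $\Gamma$, we obtain
\[ c\,(m-2d-1)\le2-2g-N . \]

Assume $m\ge2d+2$. If $\Gamma$ is irreducible, then $c=m$, which forces $m=2$ and
$d=0$. This is impossible, since a foliation of degree $0$ is a pencil of lines.
If $\Gamma$ is reducible, every component meets another one and has $N\ge1$.
Hence $m=2d+2$, and $c=N=1$ for every component. This proves both bounds.

In the last case $\Gamma$ consists of $m$ lines through a point $P$, and it
remains to see that $d=0$. At $P$, all the classes of $S$ are singletons. We use
\eqref{equ:heights} and Lemma \ref{lem:polygon}(c). If $S$ is non-dicritical,
then $m\le\deg\Phi\le\nu+1$. Otherwise $m-2\le m-b_S\le\deg\Psi\le\nu-1$. For any
of the lines $C$, Equations \eqref{equ:Z} and \eqref{equ:PH} then give
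\[ 2d+1=m-1\le\nu\le Z_P(\mathcal F,C)\le d+1, \]
so $d=0$ and $m=2$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:half}}
Let $s$ be a root of $\gamma$, and take $R\ge1$ greater than $\ord(r-s)$ for all
$r\in S\setminus\{s\}$. Since $f_y(x,s)$ is a unit times $\prod_{r\ne s}(s-r)$,
we have
\[ \ord f_y(x,s)=\sum_{r\ne s}\ord(s-r)
   =\sharp S-1+\int_1^R\big(k_s(\rho)-1\big)\,d\rho . \]
By \eqref{equ:coef}, the point $(\ord B(x,s),1)$ belongs to the cloud of $s$. As
$\lambda_s(1)=\nu+1$ and $\lambda_s$ has right derivative $h_s$, it follows that
\[ \ord B(x,s)\ge\lambda_s(R)-R=\nu+\int_1^R\big(h_s(\rho)-1\big)\,d\rho . \]
Propositions \ref{pro:adm} and \ref{pro:count} give $\sharp S\le2\nu$ and
$k_s-1\le2(h_s-1)$. Hence $2\ord B(x,s)\ge\ord f_y(x,s)+1$, and by \eqref{equ:Z}
\[ 2Z_0(\mathcal F,\gamma)-Z_0(\mathcal H,\gamma)
   =n\big(2\ord B(x,s)-\ord f_y(x,s)\big)-(n-1)\ge1 . \]
Theorem \ref{teo:half} is proved, and with it Theorem \ref{teo:main}. \qed

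\end{document}
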